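\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\theoremstyle{definition}
\newtheorem{pro}{Problem}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Moving curves and boundedness]{Moving curves, primitive contractions and boundedness of Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Calabi--Yau threefold with Picard group of rank $1$ that contains infinitely many curves of degree at most $e$ satisfies $H^3\le(12e+33)^3$. Hence such threefolds form finitely many families. For simply connected threefolds of any Picard rank we show that, up to flops and outside one bounded family, a curve of degree at most $\frac1{60}(H^3)^{1/3}$ can move only in the exceptional divisor of a primitive contraction. The finiteness statement in rank $1$ is extended to all dimensions.
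\end{abstract}

\maketitle

\section{Introduction}
It is not known whether Calabi--Yau threefolds form finitely many families. The answer is positive for those that carry a fibration (see \cite{Gr}, \cite{EFGMS}) and for those with a polarization of given volume (see \cite{OP}, \cite{Bi}). There are also finiteness theorems when topological data are fixed (see \cite{Wi2}, \cite{Li}) or when a K\"ahler metric does not collapse (see \cite{NC}), and bounds on the Picard rank under assumptions on the movable cone (see \cite{Xu}). Threefolds with Picard group of rank $1$ are the least accessible, since they have no fibrations and no contractions. New ones keep being found, for instance by smoothing the images of primitive contractions as in \cite{Ka}, and no bound on their degree is known.

In this paper we bound the degree as soon as a curve of small degree moves. Let $X$ be a Calabi--Yau threefold of Picard rank $1$ with ample generator $H$. We show in Theorem \ref{rank1} that if $X$ contains infinitely many curves of degree at most $e$, then
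$$H^3\le (12e+33)^3 .$$
The curves may have any genus and any singularities, and $X$ may be a special member of its family. For example, only finitely many families have a member which, like the Fermat quintic (see \cite{AK}), contains infinitely many lines. Clemens \cite{Cl} conjectured that a general quintic contains finitely many rational curves of each degree. By our theorem, for each $e$ the corresponding finiteness in degrees up to $e$ holds on \emph{every} member of all but finitely many families of rank $1$.

When the curves cover $X$, one can join two general points by a chain of them and argue as Campana, Nadel, and Koll\'ar, Miyaoka and Mori did for Fano manifolds (see \cite[Ch.~IV, V]{Ko2}). A one-parameter family, however, sweeps out only a surface $S$, whose degree and singularities are not controlled, and it misses the general point. Our method is the following. At a general point the system $|mH|$ separates jets of order about $m\eps$, where $\eps$ is the Seshadri constant. The failure of this is measured by a Wronskian divisor. Its degree is small because $K_X$ is trivial, while the curves force it to contain $S$ with high multiplicity. The comparison gives an upper bound on the degree of $S$ (Theorem \ref{key}). If $H^3$ is large, this bound is smaller than the degree of any divisor on $X$. To apply it we estimate the normal bundles of the curves by means of the conductor of $S$ (Lemma \ref{normal}), and we estimate $\eps$ from below (Lemma \ref{sesh}). Counting the zeros of a Wronskian is the idea behind the Pl\"ucker formulas and Dyson's lemma. The estimate of $\eps$ uses the differentiation method of Ein, K\"uchle and Lazarsfeld \cite{EKL} and Nakamaye \cite{Na}, and is close in spirit to the work of Hwang and Keum \cite{HK}.

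Our second aim is to treat arbitrary Picard rank. Here curves of very small degree do move, namely in the exceptional divisors of primitive contractions of types II and III (see \cite{Wi1}). Theorem \ref{anyrank} and Corollary \ref{bounded} show that, up to flops and outside one bounded family, there is no other way for a curve of degree at most $\frac1{60}(H^3)^{1/3}$ to move, whatever the ample divisor $H$. Finally, Theorem \ref{higher} gives the finiteness statement in rank $1$ in every dimension.

We do not prove the full finiteness conjecture, even in rank $1$. The results say nothing about a family in which all curves of small degree are isolated on all members. What is missing is stated at the end of the paper.

\section{Divisors covered by curves}
In this section we prove an inequality for divisors covered by curves and then derive its consequences.

We work over $\mathbb{C}$. A Calabi--Yau threefold is a smooth projective threefold with $K_X\sim0$ and $H^1(\cO_X)=0$. Throughout, $X$ is a smooth projective variety of dimension $n\ge3$ with $K_X\equiv0$, and $H$ is an ample divisor. Curves are reduced and irreducible, and degrees are taken with respect to $H$. We put
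$$d=H^n,\qquad \lambda=d^{1/n},$$
and we denote by $\eps$ the Seshadri constant of $H$ at a very general point. When the Picard rank is $1$, we take for $H$ a generator of the group of divisors modulo numerical equivalence.

A \emph{sweeping family} on a prime divisor $S\subset X$ consists of a smooth projective family of connected curves $\cC\to B$ over a smooth variety of dimension $n-2$, and a morphism $\varphi\colon\cC\to X$ that dominates $S$ and maps each fibre birationally onto its image. Its degree is the degree of $\varphi^*H$ on a fibre. If $S$ is covered by curves of degree at most $e$, then it has a sweeping family of degree at most $e$. For a fibre $C$ we put
$$N_C^\vee=\ker(\varphi^*\Omega_X|_C\to\Omega_C).$$
This is a subbundle of rank $n-1$. We write $\mu_{\max}$ for the maximal slope of a subsheaf. Recall that $\mu_{\max}(\Sym^iE)\le i\,\mu_{\max}(E)$ for a bundle $E$ on a smooth projective curve.

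\begin{thm}\label{key}
Let $S\subset X$ be a prime divisor with a sweeping family of degree $e$. Let $\nu\ge0$ be an integer such that $\mu_{\max}(N_C^\vee)\le\nu$ for a general fibre $C$. Then
$$\bigl(\eps-(n+1)e\bigr)\,H^{n-1}\cdot S\ \le\ (n+1)(\nu+1)\,H^n .$$
\end{thm}

\begin{proof}
We may assume that $\eps>e$ and that the bound on $\mu_{\max}$ holds for every fibre. Fix a rational number $\kappa$ with $e<\kappa<\eps$. Let $m$ be a large integer such that $s=m\kappa$ is an integer, and put $W=H^0(X,mH)$. By \cite[Thm.~5.1.17]{La}, $W$ separates $s$-jets at a general point. Choose $f_1,\dots,f_r\in W$, where $r=\binom{s+n}{n}$, whose $s$-jets are independent at a general point. Their exterior product is a nonzero section of the determinant of the jet bundle $J^s(mH)$. Let $R$ be its divisor. The jet bundle has a filtration with quotients $\Sym^i\Omega_X\otimes\cO(mH)$. Since $K_X\equiv0$, we have $R\equiv rmH$. Therefore
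\begin{equation}\label{upper}
\ord_S(R)\cdot H^{n-1}\cdot S\le rmd .
\end{equation}

We now bound $\ord_S(R)$ from below. Take a point of $\cC$ whose image $x_0$ is a smooth point of $S$ and at which $\cC\to S$ is \'etale. Choose analytic coordinates $(u,v,z)$ at $x_0$, with $v=(v_1,\dots,v_{n-2})$, such that $S=\{z=0\}$ and the discs $\{z=0,\ v=\mathrm{const}\}$ are open pieces of the fibres. Trivialize $H$ near $x_0$. Let $\cO$ be the ring of holomorphic germs at $x_0$ localized at the prime ideal $(z)$. It is a discrete valuation ring, and its residue field $K$ is the field of meromorphic germs on $S$. Let $D_t$ be the free $\cO$-module of differential operators of order at most $t$. Define
$$M_t=\{P\in D_t:\ Pf\in z\cO\ \text{for all } f\in W\}/zD_t .$$
This is a vector space over $K$.

\emph{Claim 1}. We have $\ord_S(R)\ge\sum_{t=0}^s\dim_KM_t$.

Let $D'$ be the module of those $P\in D_s[z^{-1}]$ for which $Pf_1,\dots,Pf_r$ lie in $\cO$. The map $P\mapsto(Pf_1,\dots,Pf_r)$ is an isomorphism $D'\to\cO^r$. The determinant of its restriction to $D_s$ is a local equation of $R$. So $\ord_S(R)$ is the length of $D'/D_s$. Let $0\le l\le s$, and let $P\in D_{s-l}$ represent an element of $M_{s-l}$. The operator
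$$Q=\partial_z^{\,l}\circ z^{-1}P$$
belongs to $D'$. By the Leibniz rule,
$$z^{l+1}Q\equiv(-1)^l\,l!\,P\pmod{zD_s}.$$
Hence $(D'\cap z^{-l-1}D_s)/(D'\cap z^{-l}D_s)$ has length at least $\dim_KM_{s-l}$. Summing over $l$ proves the claim.

\emph{Claim 2}. Let $x\in S$ be near $x_0$, let $C$ be the fibre whose disc passes through $x$, and let $j\ge0$. Suppose that $f\in W$ satisfies
\begin{equation}\label{cond}
(\partial_u^a\partial_v^b\partial_z^cf)(x)=0\quad\text{whenever } |b|+c\le j\ \text{ and }\ a\le me+\nu(|b|+c).
\end{equation}
Then $f$ has multiplicity at least $j+1$ along $\varphi(C)$.

Suppose that the multiplicity at a general point of $\varphi(C)$ is $i\le j$. It is then at least $i$ at every point of $\varphi(C)$. So the $i$-jet of $f$ gives a nonzero section of $\varphi^*(\Sym^i\Omega_X\otimes\cO(mH))$ on $C$. Near $x$ this section equals
$$\sum_{|b|+c=i}\frac{\partial_v^b\partial_z^cf}{b!\,c!}\,dv^b\,dz^c .$$
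It therefore lies in the subbundle $\Sym^iN_C^\vee\otimes\varphi^*\cO(mH)$, whose maximal slope is at most $me+\nu i$. By \eqref{cond} it vanishes at $x$ to order greater than $me+\nu i$. This contradiction proves the claim.

By Claim 2, the functional $f\mapsto(\partial_u^{me+\nu j+1}\partial_z^jf)(x)$ on $W$ is a linear combination of the functionals in \eqref{cond}. This holds for all $x\in S$ near $x_0$, so there is such a relation with coefficients in $K$. The operators in \eqref{cond} have order at most $me+(\nu+1)j$. Thus $M_{me+(\nu+1)j+1}$ contains an element of the form
$$\partial_u^{me+\nu j+1}\partial_z^{\,j}+\text{terms of lower order}.$$
The derivations $\partial_u$ and $\partial_{v_i}$ preserve $z\cO$, so composition with them on the left maps $M_t$ to $M_{t+1}$. It follows that every monomial $\partial_u^a\partial_v^b\partial_z^c$ with $a>me+\nu c$ is the term of highest order of an element of $M_{a+|b|+c}$.

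Write $a=me+\nu c+1+a'$. By Claim 1, $\ord_S(R)$ is at least the number of tuples $(a',b,c,l)$ of $n+1$ nonnegative integers with
$$a'+|b|+(\nu+1)c+l\le s-me-1 .$$
As $m\to\infty$, this number is asymptotic to
$$\frac{m^{n+1}(\kappa-e)^{n+1}}{(n+1)!\,(\nu+1)},$$
while $rm$ is asymptotic to $m^{n+1}\kappa^n/n!$. So \eqref{upper} gives
$$(\kappa-e)^{n+1}\,H^{n-1}\cdot S\le(n+1)(\nu+1)\,\kappa^nd .$$
By Bernoulli's inequality, $(\kappa-e)^{n+1}\ge\kappa^n(\kappa-(n+1)e)$. It remains to let $\kappa$ tend to $\eps$.
\end{proof}

\begin{rem}
The assumption on $K_X$ enters through the class of $R$, and it cannot be dropped. Fermat hypersurfaces in $\mathbb{P}^4$ of every degree have Picard rank $1$ and contain cones over plane curves.
\end{rem}

\subsection{Normal bundles of moving curves}
Let $n=3$. The surface $S$ is usually not normal, and the bundle $N_C^\vee$ can be very unbalanced when $C$ meets its singularities. The next lemma controls this.

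\begin{lem}\label{normal}
Let $S\subset X$ be a surface with a sweeping family of degree $e$, and let $a$ be the degree of $\varphi^*\cO(S)$ on a fibre. Suppose that $a\ge0$ and $H^2\cdot S>e^2(a+4)$. Then $\mu_{\max}(N_C^\vee)\le3+a/2$ for a general fibre $C$. Consequently,
\begin{equation}\label{main}
(\eps-4e)\,H^2\cdot S\le(16+2a)\,H^3 .
\end{equation}
\end{lem}

\begin{proof}
Put $\sigma=H^2\cdot S$. We parametrize the images of the fibres by a curve in the Chow variety, and we also write $C$ for the strict transform of a general one on a birational model of $S$. On any resolution $\Sigma$ of $S$ the curve $C$ moves, so it is nef. The Hodge index theorem gives $C^2\le e^2/\sigma<1$. Hence
\begin{equation}\label{adj}
C^2=0\quad\text{and}\quad K_\Sigma\cdot C\ge-2 .
\end{equation}

We claim that no point $p\in X$ lies on all the curves. Suppose that one does, and put $\mu=\mult_pS$. Let $X'$ be the blow up of $X$ at $p$, with exceptional divisor $F$. Let $S'$ be the strict transform of $S$, and let $\Sigma$ be the minimal resolution of the normalization of $S'$. We have $F\cdot C\ge1$. For $\alpha>e$ the class $H-\alpha F$ on $\Sigma$ is negative on $C$, so it is not big. Its product with $H$ is $\sigma>0$, so its square $\sigma-\alpha^2\mu$ is not positive. Thus
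$$\mu\ge\sigma/e^2>a+4 .$$
The pull-back of $K_{X'}+S'$ to $\Sigma$ is the sum of $K_\Sigma$ and an effective divisor, because the conductor is effective and the resolution is minimal. Therefore
$$K_\Sigma\cdot C\le(K_{X'}+S')\cdot C=a-(\mu-2)\,F\cdot C<-2 ,$$
which contradicts \eqref{adj}.

It follows that a general curve of the family avoids any given finite subset of $X$. In particular $C$ lies in the smooth locus $S^0$ of the normalization of $S$. Since $C^2=0$, the general curves are pairwise disjoint there, and they are the fibres of a morphism from an open subset of $S^0$ to a curve. So $C\subset S^0$ is smooth and has trivial normal bundle. Let $g$ be its genus, let $\psi\colon S^0\to X$ be the natural map, and let $\Delta\subset S^0$ be the conductor divisor. From $K_{S^0}+\Delta=\psi^*(K_X+S)$ we get
\begin{equation}\label{conductor}
\Delta\cdot C=a+2-2g .
\end{equation}

Let $\Gamma\subset S^0$ be a curve along which $\psi$ is not an immersion. At a general point of $\Gamma$ we can choose coordinates $(w,t)$ on $S^0$ and $(w,x,y)$ on $X$ such that
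$$\Gamma=\{t=0\},\qquad\psi(w,t)=(w,\,t^q,\,h(w,t)),$$
where $q\ge2$ and $t^q$ divides $h$. The $2\times2$ minors of $d\psi$ generate the ideal $(t^{q-1})$. Since $\psi$ is birational onto $S$, a local equation $G$ of $S$ is divisible by $\prod_{\zeta^q=1}(y-h(w,\zeta x^{1/q}))$. Each difference $h(w,t)-h(w,\zeta t)$ is divisible by $t^{q+1}$. So $\psi^*(\partial G/\partial y)$ vanishes along $\Gamma$ to order at least $(q-1)(q+1)$. The form $dw\wedge dx/(\partial G/\partial y)$ generates the dualizing sheaf of $S$, and its pull-back has a pole of order at least $(q-1)q$ along $\Gamma$. Hence
\begin{equation}\label{ram}
\mult_\Gamma\Delta\ge2(q-1).
\end{equation}

A general $C$ meets the locus where $\psi$ is not an immersion only at general points of such curves $\Gamma$, and it does so transversally. The cokernel of $\psi^*\Omega_X|_C\to\Omega_{S^0}|_C$ has length $q-1$ at each of these points. By \eqref{ram} its total length is at most $\frac12\Delta\cdot C$. The two bundles have degrees $0$ and $2g-2$. So the kernel $A$ is a line bundle, and by \eqref{conductor}
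$$\deg A\le2-2g+\tfrac12(a+2-2g)\le3+a/2 .$$
The quotient $N_C^\vee/A$ embeds in the conormal bundle of $C$ in $S^0$, which is trivial. This proves the bound on $\mu_{\max}$. Inequality \eqref{main} follows from Theorem \ref{key} with $\nu=\lfloor3+a/2\rfloor$.
\end{proof}

\subsection{Seshadri constants at very general points}
Let $X$ be a Calabi--Yau threefold. We call a nonzero effective integral divisor \emph{movable} if the linear system of some positive multiple of it has no fixed component. A prime divisor $S$ is either movable or \emph{rigid}, that is, $h^0(mS)=1$ for all $m>0$. Since $H^1(\cO_X)=0$, there are only countably many rigid prime divisors.

We use the following form of the differentiation lemma (see \cite[Prop.~2.3]{EKL}, \cite[Lem.~1.3]{Na}). Here $D$ ranges over the effective $\mathbb{Q}$-divisors with $D\sim_{\mathbb{Q}}H$.
\begin{itemize}
\item[(D)] Let $x$ be a very general point, let $\alpha>\gamma>0$ be rational, and let $V\ni x$ be an irreducible subvariety contained in every $D$ with $\mult_xD\ge\gamma$. Then every $D$ with $\mult_xD\ge\alpha$ satisfies $\mult_VD\ge\alpha-\gamma$.
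\end{itemize}

\begin{lem}\label{sesh}
Suppose that $0<\tau<\lambda-2\eps$. Then there is a movable divisor $M$ on $X$ such that either $M$ is not big or $H-\tau M$ is pseudo-effective. In particular, if $X$ has Picard rank $1$, then $\lambda\le2\eps+1$.
\end{lem}

\begin{proof}
Choose rational numbers $\beta>\eps$ and $\alpha<\lambda$ with $\alpha-2\beta\ge\tau$. Let $U\subset X$ be the complement of a countable union of proper subvarieties, chosen so that each $x\in U$ satisfies (D), has Seshadri constant $\eps$, and lies on no rigid prime divisor. Call a pair $(y,C)$, consisting of a point and a curve, \emph{short} if $H\cdot C<\beta\mult_yC$. In that case every $D$ with $\mult_yD\ge\beta$ contains $C$. Each point of $U$ belongs to a short pair.

For $x\in U$ let $Z(x)$ be the intersection of the supports of all $D$ with $\mult_xD\ge2\beta$. Since $\alpha<\lambda$, there is a $D$ with $\mult_xD\ge\alpha$, so $Z(x)\ne X$. Suppose that $Z(x)$ contains an irreducible surface $M$ through $x$. Then $M$ is movable, and by (D) this $D$ contains $(\alpha-2\beta)M$, so the lemma holds. We look for such a surface using the following observation. If $(x,C)$ is short, then by (D) every $D$ with $\mult_xD\ge2\beta$ has multiplicity at least $\beta$ at each point of $C$. Hence
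\begin{equation}\label{chain}
C'\subset Z(x)\quad\text{for every short pair $(y,C')$ with $y\in C$.}
\end{equation}

Assume first that, for some short pair $(x,C)$ with $x\in U$, infinitely many points $y\in C$ belong to a short pair $(y,C_y)$ with $C_y\ne C$. Some component of $Z(x)$ contains $C_y$ for infinitely many $y$. It contains $C$ as well, so it is a surface through $x$.

Now assume that this never happens. Let $(x,C)$ be short, with $x\in U$. The set $C\cap U$ is infinite, so $(y,C)$ is short for some smooth point $y$ of $C$. Thus $H\cdot C<\beta$. It follows that curves of degree less than $\beta$ cover $X$. Choose an irreducible projective subvariety $B$ of the Chow variety whose general member is such a curve and whose members cover $X$. Let $\cC\subset B\times X$ be the universal curve. Through all but finitely many points of a very general member there passes no other curve of degree less than $\beta$. So $\cC\to X$ is birational and $\dim B=2$. Its inverse is a morphism outside a closed set $Y\subset X$ of dimension at most $1$.

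If a general member avoids $Y$, we pull back a very ample system on $B$ to $X\setminus Y$ and take closures. This gives a movable divisor that is disjoint from a general member, and therefore not big.

Otherwise $\cC\cap(B\times Y)$ has a component dominating $B$. All fibres of its projection to $Y$ have positive dimension at every point. So a very general member $C$ belongs to an irreducible one-parameter family of members passing through one point $p\in C$. They sweep out an irreducible surface containing $C$. By \eqref{chain}, applied with $y=p$, this surface lies in $Z(x)$ for any $x\in C\cap U$. This proves the first assertion.

In Picard rank $1$ we have $M\equiv kH$ with $k\ge1$. Thus $M$ is big and $\tau\le1$ for every $\tau<\lambda-2\eps$.
\end{proof}

\subsection{Threefolds with Picard group of rank $1$}

\begin{thm}\label{rank1}
Let $X$ be a Calabi--Yau threefold of Picard rank $1$ that contains infinitely many curves of degree at most $e$. Then
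$$H^3\le(12e+33)^3 .$$
For each $e$, such threefolds belong to finitely many deformation families.
\end{thm}

\begin{proof}
Curves of bounded degree are parametrized by a scheme of finite type. So, after decreasing $e$, we find a surface $S\subset X$ with a sweeping family of degree $e$. Write $S\equiv kH$, where $k\ge1$ is an integer. In the notation of Lemma \ref{normal}, $a=ke$ and $H^2\cdot S=kd$.

Suppose that $\lambda>12e+33$. Then $d>e^3+4e^2$, so Lemma \ref{normal} applies. Inequality \eqref{main} reads $(\eps-4e)k\le16+2ke$, and hence $\eps\le6e+16$. By Lemma \ref{sesh} we get $\lambda\le12e+33$, a contradiction.

For the last assertion, recall that $10H$ is very ample (see \cite{OP}) and that smooth projective threefolds of bounded degree form finitely many families.
\end{proof}

\begin{rem}\label{converse}
Conversely, complete intersections of two members of $|10H|$ move and have degree $100H^3$. So the finiteness conjecture in rank $1$ is equivalent to the existence of one number $e$ such that every family has a member on which a curve of degree at most $e$ moves.
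\end{rem}

On a surface with mild singularities the degree can be replaced by the genus.

\begin{cor}
Let $X$ be a Calabi--Yau threefold of Picard rank $1$. Suppose that some surface $S\subset X$ with at most du Val singularities is covered by an algebraic family of curves of geometric genus $g$. Then $H^3\le(24g+9)^3$.
\end{cor}

\begin{proof}
The normalization of a general curve $C$ of the family maps to the minimal resolution of $S$. The normal sheaf of this map has degree $2g-2-K_S\cdot C$, and it has a section that is not torsion. So $K_S\cdot C\le2g-2$. Since $K_S\equiv kH|_S$ with $k\ge1$, Theorem \ref{rank1} applies with $e=2g-2$.
\end{proof}

\subsection{Primitive contractions}
We now allow any Picard rank and any ample divisor $H$. The degree $H^3$ can no longer be bounded, and we look instead for another divisor of bounded volume.

\begin{thm}\label{anyrank}
Let $X$ be a Calabi--Yau threefold and $H$ an ample divisor. Suppose that some movable prime divisor $S$ contains infinitely many curves of degree at most $\frac1{60}(H^3)^{1/3}$. Then $X$ carries a movable divisor of volume at most $96^3$.
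\end{thm}

\begin{proof}
If $\lambda>3\eps$, then Lemma \ref{sesh} with $\tau=\lambda/3$ gives a movable divisor of volume at most $27$. So assume that $\eps\ge\lambda/3$.

Put $k=H^2\cdot S/d$, a positive rational number. By Fujita approximation and the Khovanskii--Teissier inequality (see \cite[Thms.~11.4.4, 1.6.1]{La}),
$$\vol(S)\le(H^2\cdot S)^3/d^2=(k\lambda)^3 .$$
It is therefore enough to show that $k\lambda\le96$. Suppose that $k\lambda>96$.

Choose a sweeping family on $S$ of degree $e\le\lambda/60$, with general curve $C$, and put $a=S\cdot C$. Since $S$ is movable, $a\ge0$. A general $C$ is not contained in any other given prime divisor, so $C$ has nonnegative degree on every effective divisor.

We claim that $a\le3ke$. Choose $m$ such that $|mS|$ has no fixed component. Let $\pi\colon X'\to X$ resolve its base locus, and let $P$ be the free part, so that $\pi_*P=mS$. The classes $\pi^*H$ and $P$ are nef, and $(\pi^*H)^2\cdot P=mkd$. By Siu's criterion \cite[Thm.~2.2.15]{La}, the class $t\pi^*H-P/m$ is big for rational $t>3k$. Then $tH-S$ is big, and intersecting with $C$ proves the claim.

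Since $kd>96\lambda^2$, we obtain
$$e^2(a+4)\le\frac{3kd}{60^3}+\frac{4\lambda^2}{60^2}<kd=H^2\cdot S .$$
So Lemma \ref{normal} applies, and \eqref{main} gives $(\eps-4e)k\le16+6ke$. Thus
$$16\ge k(\eps-10e)\ge k\Bigl(\frac\lambda3-\frac\lambda6\Bigr)=\frac{k\lambda}6>16,$$
a contradiction.
\end{proof}

To pass to families we use two known theorems. Calabi--Yau threefolds with a nef and big integral divisor of given volume form a bounded family \cite[Cor.~1.6]{Bi}. Simply connected Calabi--Yau threefolds with a fibration onto a curve or a surface form a bounded family \cite[Cor.~1.2]{EFGMS}.

\begin{cor}\label{bounded}
There is a bounded family $\mathcal{B}$ of Calabi--Yau threefolds with the following property. Let $X$ be a simply connected Calabi--Yau threefold that is not connected by flops to a member of $\mathcal{B}$, and let $H$ be any ample divisor on $X$. Then all but finitely many curves of degree at most $\frac1{60}(H^3)^{1/3}$ lie on finitely many rigid surfaces. Each of these surfaces becomes, after a sequence of flops, the exceptional divisor of a primitive contraction of type II or III.
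\end{cor}

\begin{proof}
Let $\mathcal{B}$ consist of the simply connected Calabi--Yau threefolds that have a fibration or a nef and big divisor of volume at most $96^3$. It is bounded by the two theorems above.

Suppose that $X$ has a movable divisor $M$ of volume at most $96^3$. Run the minimal model program for $(X,\delta M)$ with $0<\delta\ll1$. Since $M$ is movable, every step is a flop, and flops preserve smoothness \cite{Ko1}. On the last model $M$ is nef, hence semiample by log abundance \cite{KMM}. It is either big or defines a fibration, so this model belongs to $\mathcal{B}$. By our assumption $X$ has no such $M$. By Theorem \ref{anyrank}, every surface containing infinitely many curves of degree at most $\lambda/60$ is then rigid.

These curves form finitely many irreducible families. None of them covers $X$, for otherwise a one-parameter subfamily would sweep out a surface through a very general point, and that surface would be movable. So each family is a single curve or sweeps out a rigid surface $S$.

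Run the program for $(X,\delta S)$. It cannot consist of flops only, since $S$ would become semiample and so would not be rigid. Hence after some flops there is a divisorial contraction of an extremal ray. The transform of $S$ is negative on this ray, so it is the exceptional divisor. The contraction has type II or III according as the image of $S$ is a point or a curve.
\end{proof}

\subsection{Higher dimensions}
If explicit constants are not required, Lemmas \ref{normal} and \ref{sesh} can be replaced by cruder arguments that work in any dimension.

\begin{thm}\label{higher}
Fix $n\ge3$ and $e\ge1$. Consider the smooth projective $n$-folds of Picard rank $1$ with $K_X\equiv0$ that contain a prime divisor covered by curves of degree at most $e$. Their degree $H^n$ is bounded in terms of $n$ and $e$, and they belong to finitely many deformation families.
\end{thm}

\begin{proof}
By \cite{De} there is an $m_0$, depending only on $n$, such that $A=2K_X+m_0H$ is very ample. So the second assertion follows from the first. The bundle $T_X\otimes\cO(K_X+nA)=\Omega_X^{n-1}(nA)$ is globally generated. Therefore
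\begin{equation}\label{slope}
\mu_{\max}(\varphi^*\Omega_X)\le nm_0\deg\varphi^*H
\end{equation}
for every morphism $\varphi$ from a smooth projective curve to $X$. Any prime divisor $S$ satisfies $H^{n-1}\cdot S\ge d$. So Theorem \ref{key}, with $\nu=nm_0e$, gives
$$\eps<\alpha:=(n+1)(e+nm_0e+1)+1 .$$

We claim that $X$ is covered by curves of degree at most $e_1=m_0^{n-1}(n\alpha)^n$. Otherwise all such curves lie in a proper closed subset $Y$. Cutting with members of $|A|$, we see that every subvariety $V\not\subset Y$ of dimension $r\ge1$ satisfies $H^r\cdot V\ge(r\alpha)^r$. By \cite[Thm.~3.1]{EKL} these inequalities imply $\eps\ge\alpha$, a contradiction.

Take a proper covering family of connected $1$-cycles of degree at most $e_1$. By \cite[Thm.~IV.4.16]{Ko2} there is a proper morphism from a dense open subset of $X$ whose fibres are the equivalence classes for chains of these cycles, and two points of a fibre are joined by a chain of length less than $2^n$. Its base is a point, since every nonzero effective divisor on $X$ meets every curve. So two general points $x,y$ are joined by a chain of at most $2^ne_1$ curves, each of degree at most $e_1$.

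Let $C$ be one of these curves and put $\nu_1=nm_0e_1$. Let $f\in H^0(mH)$ be nonzero, with multiplicity $i$ at a general point of $C$. As in Claim 2, its $i$-jet is a nonzero section of $\Sym^i\Omega_X\otimes\cO(mH)$ on the normalization of $C$. Over a point $p\in C$ this section vanishes to order at least $\mult_pf-i$. By \eqref{slope} we get $\mult_pf-i\le me_1+\nu_1i$. Hence every effective $D\sim_{\mathbb{Q}}H$ satisfies
$$\mult_pD\le e_1+(\nu_1+1)\mult_qD\qquad\text{for all } p,q\in C .$$
Choose $x$ general, then $D$ with $\mult_xD\ge\lambda/2$, and then a general $y$ outside $D$. Applying the last inequality along the chain from $y$ to $x$ bounds $\lambda$ in terms of $n$ and $e$.
\end{proof}

The proof of Theorem \ref{key} needs the curves to fill a divisor, so it does not apply to isolated curves. By Remark \ref{converse}, the finiteness conjecture in rank $1$ now amounts to the following question.

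\begin{pro}
Is there a number $e$ such that every Calabi--Yau threefold of Picard rank $1$ can be deformed to one containing infinitely many curves of degree at most $e$?
\end{pro}

\end{document}
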